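\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Def}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\ve}{\varepsilon}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\QED}{\hfill$\square$\medskip}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\title{\bf On the Divergence of Viscous Approximations\\ to a Variational Wave Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the vanishing viscosity limit for the equation $u_{tt}-c(u)(c(u)u_x)_x=0$. The wave speed is assumed to have a nondegenerate local minimum, as it does for nematic liquid crystals.

We prove that there are smooth, compactly supported initial data, independent of the viscosity, for which the viscous solutions do not converge. For these data the inviscid solution has a single singular point, and we determine all the limit points. They form a continuum of weak solutions, which contains the conservative one and is parametrized by the energy lost at that point. Convergence is not restored by prescribing a sequence of viscosities, or by choosing the viscosity at random. Smooth data with divergent viscous approximations are dense in the energy space.
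\end{abstract}

\section{Introduction}

Planar orientation waves in a nematic liquid crystal are described by the variational wave equation
\begin{equation}\label{vwe}
u_{tt}-c(u)\big(c(u)u_x\big)_x=0,
\end{equation}
where $c^2(u)=k_1\sin^2u+k_2\cos^2u$ with distinct positive constants $k_1,k_2$, see \cite{HS}. In this paper $c$ is any smooth function, bounded together with each of its derivatives, such that
\begin{equation}\label{H}
\inf c>0,\qquad c'(0)=0,\qquad c''(0)>0.
\end{equation}
The liquid crystal speed satisfies \eqref{H} after a translation of $u$.

Smooth solutions of \eqref{vwe} can develop singularities \cite{GHZ}, after which weak solutions are not unique. Solutions which conserve energy were constructed by Bressan and Zheng \cite{BZ}, see also \cite{HR}, and are unique \cite{BCZ}. Solutions which dissipate energy were constructed for monotone $c$ in \cite{ZZ2,ZZ3,BH}. For strictly hyperbolic systems with data of small total variation, one solution is singled out by vanishing viscosity \cite{BB}. It is natural to ask whether the same is true of \eqref{vwe}. In terms of $R=u_t+cu_x$ and $S=u_t-cu_x$, the viscous approximation is
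\begin{equation}\label{visc}
\left\{\begin{aligned}
R_t-c(u)R_x&=\frac{c'(u)}{4c(u)}(R^2-S^2)+\ve R_{xx},\\
S_t+c(u)S_x&=\frac{c'(u)}{4c(u)}(S^2-R^2)+\ve S_{xx},
\end{aligned}\right.
\qquad u_x=\frac{R-S}{2c(u)},\quad u(t,-\infty)=0.
\end{equation}
It was introduced by Zhang and Zheng \cite{ZZ1}, who used it to obtain weak solutions for monotone $c$ and rarefactive data. Its analogue for the Hunter--Saxton equation was studied in \cite{HZ}.

Bressan, Zhang and Zheng \cite{BZZ} considered the selection problem for the asymptotic equations $(u_t+f(u)_x)_x=\frac12f''(u)u_x^2$. For a cubic flux, which models \eqref{vwe} near a nondegenerate critical point of $c$, they showed that dissipative solutions depend discontinuously on the data. From this they inferred, by a topological argument, that vanishing viscosity cannot be expected to select a unique solution. That argument concerns the set of limits as an upper semicontinuous function of the data. It leaves open whether the viscous solutions with \emph{fixed} data converge, since a pointwise limit of continuous maps may be discontinuous. We answer this question in the negative, for the wave equation \eqref{vwe} itself.

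\begin{Def}
Fix smooth, compactly supported initial data for \eqref{vwe}, and let $u^\ve$ be the corresponding solution of \eqref{visc}. A function $u$ is a {\bf viscous limit} on a given time interval if $u^{\ve_n}\to u$ uniformly in $(t,x)$ for some sequence $\ve_n\to0$.
\end{Def}

The results are the following.

\step{1.} There are smooth, compactly supported data of arbitrarily small energy whose viscous limits are exactly the members of a family $u_\theta$, $0\le\theta\le\theta^*$, with $\theta^*>0$. Each $u_\theta$ is a weak solution of \eqref{vwe}, of class $C^{1,1}_{\rm loc}$ outside one point of the $t$-$x$ plane, where it loses the energy $\theta$. The member $u_0$ is the conservative solution (Theorem \ref{main}).

\step{2.} Given any sequence of deterministic or random viscosities tending to zero, the data can be chosen so that the solutions diverge along it, even in law (Theorem \ref{main}).

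\step{3.} Smooth data with more than one viscous limit are dense in $H^1\times L^2$ (Corollary \ref{dense}).

\medskip
Lack of selection by vanishing viscosity is known for passive scalars \cite{CCS,HT} and for the forced Navier--Stokes equations \cite{BCCDS,Ch}. There the small scales are supplied by a prescribed velocity field or force. In \eqref{visc} there is no forcing, and the coefficients and data are $C^\infty$.

The mechanism is as follows. A packet of forward waves can concentrate at a point where $c'(u)=0$ and expand again, as in Example~2 of \cite{BZZ}. We show that viscosity always removes a definite amount of energy from such a packet (Section 4). On the other hand, a perturbation of the data which is small in $C^\infty$ creates a second, tiny packet, which concentrates slightly earlier. The energy removed from it changes the solution just enough to keep the large packet from concentrating (Sections 3 and 5). The total loss is then tiny. Both behaviors are dense in a suitable complete space of data, so Baire's theorem gives data for which they alternate as $\ve\to0$ (Section 6).

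We use characteristic coordinates in the spirit of \cite{BZ}, the energy as an independent variable as in \cite{BZZ,BCZ}, and the method of \cite{ZZ1,ZZ2} for propagating compactness.

\section{Remarks on the viscous approximation}

Set $v=\int_0^uc$. From now on $c$ is regarded as a function of $v$, and
\[
\kappa=\frac14\frac{dc}{dv},\qquad c_0=c(0),\qquad k=\kappa'(0)>0,\qquad \hat c=1+\sup c,\qquad
L_\pm=\partial_t\pm c\,\partial_x-\ve\partial_x^2 .
\]
Note that $\kappa(0)=0$. The system \eqref{visc} becomes
\begin{equation}\label{sys}
L_+v=cR,\qquad L_-R=\kappa(R^2-S^2),\qquad L_+S=\kappa(S^2-R^2),\qquad 2v_x=R-S .
\end{equation}
In particular $c_x=2\kappa(R-S)$. With $w=(R+S)/2$ and $p=v_x$, an equivalent form is
\begin{equation}\label{sys2}
v_t=cw+\ve v_{xx},\qquad w_t=cp_x+\ve w_{xx},\qquad p_t=(cw)_x+\ve p_{xx}.
\end{equation}
For $\ve=0$ this is \eqref{vwe}. We have the balance laws
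\begin{equation}\label{bal}
\begin{aligned}
(S^2)_t+(cS^2)_x-\ve(S^2)_{xx}&=2\kappa RS(S-R)-2\ve S_x^2,\\
(R^2)_t-(cR^2)_x-\ve(R^2)_{xx}&=2\kappa RS(R-S)-2\ve R_x^2 .
\end{aligned}
\end{equation}
We call $\int(R^2+S^2)\,dx$ the energy. At time $t$ it equals $E_0-D^\ve(t)$, where $E_0$ is its initial value and $D^\ve(t)$ is the integral of $2\ve(R_x^2+S_x^2)$ up to time $t$.

\begin{Lemma}\label{basic}
Let the data be in $C_c^\infty$ and let $0<\ve\le1$. The following holds on every bounded time interval.

(i) There is a unique smooth solution. In every $H^n$ it depends continuously on $\ve$ and on the data. Moreover
\begin{gather}
\|(R,S)\|_{L^\infty}\le C\ve^{-1/3},\qquad \|(R_x,S_x)(t)\|_{L^2}\le C\ve^{-2/3},\label{crude}\\
|v(t,x)-v(t',x')|\le C\big(|t-t'|+|x-x'|+\ve\big)^{1/2}.\label{hold}
\end{gather}

(ii) The energy and the dissipation outside a fixed bounded $x$-interval are $O(\ve)$. Every sequence $\ve\to0$ has a subsequence along which $v^\ve$ converges uniformly.

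(iii) On a closed time interval where the inviscid solution is smooth, the viscous solution differs from it by $O(\ve)$ in every $H^n$.

(iv) Let $(\bar v,\bar R,\bar S)$ be a compactly supported Lipschitz solution of the inviscid system on $[t',t'']$. If $(v,R,S)\to(\bar v,\bar R,\bar S)$ in $L^2$ at time $t'$ along a sequence $\ve\to0$, the same is true uniformly on $[t',t'']$.
\end{Lemma}

\pf The system \eqref{sys2} is semilinear parabolic, hence locally well posed. Let $U=(R,S)$ and $Q=\|U_x\|_{L^2}$. Since $\|U\|_{L^\infty}^2\le CQ$, differentiation of \eqref{sys} gives
\[
\frac d{dt}Q^2+2\ve\|U_{xx}\|^2_{L^2}\le C\int\big(|U||U_x|^2+|U|^3|U_x|\big)dx\le C(Q^{5/2}+Q^2).
\]
As $\|U_{xx}\|_{L^2}^2\ge Q^4/E_0$, we obtain \eqref{crude} and global existence. In the variable $x$, \eqref{hold} follows from the energy bound. In the variable $t$, it follows by averaging the first equation of \eqref{sys2} over an interval of length $|t-t'|+\ve$ and using $D^\ve\le E_0$.

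For (ii), test the sum of the equations \eqref{bal} with a nondecreasing cutoff function of $|x|-\hat ct$ which vanishes on the support of the data. Compactness then follows from \eqref{hold} and the bound on $\|v\|_{L^2}$ given by \eqref{sys2}. Part (iii) is the usual $H^n$ estimate for the symmetric hyperbolic system \eqref{sys}.

For (iv), denote differences by a tilde and let $N=\|(\tilde v,\tilde w,\tilde p)\|_{L^2}^2$. By \eqref{sys2},
\[
\tfrac12\dot N\le\int\big[(c\tilde w+\tilde c\bar w)\tilde v+\tilde c\,\bar p_x\tilde w+(\tilde c\bar w)_x\tilde p\big]dx+C\ve\le C(N+\ve),
\]
because $|\tilde c_x|\le C(|\tilde p|+|\tilde v|)$. \QED

Backward characteristics cross the forward waves transversally. As a result, $R$ can be estimated without any upper bound on $S$.

\begin{Lemma}\label{Rlem}
Assume $|R|\le m_0$ and $S\ge-m_0$ at a time $t_0$. There are $h_0,m,C>0$, depending only on $m_0$ and on a bound for $E_0$, such that $|R|\le m$ and $S\ge-m$ on $[t_0,t_0+h_0]$. Moreover, let $h\le h_0$, $|R^*|\le m_0$ and $X=[x_0-3\hat ch,\,x_0+3\hat ch]$. For $t\in[t_0,t_0+h]$ and $|x-x_0|\le\hat ch$,
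\begin{equation}\label{Rloc}
|R(t,x)-R^*|\le\sup_X|R(t_0,\cdot)-R^*|+C\sup_{[t_0,t_0+h]\times X}|\kappa|+C\exp(-h/\ve).
\end{equation}
\end{Lemma}

\pf The function $\Phi=\int_x^\infty(R^2+S^2)+D^\ve(t)$ takes values in $[0,E_0]$. By \eqref{bal}, $L_-\Phi\ge2cS^2$. Hence, wherever $|\kappa|\le\kappa_0$ and $|R|\le m$,
\[
|L_-R|\le L_-\Psi,\qquad \Psi=\kappa_0\Big(\frac{\Phi}{2\inf c}+m^2(t-t_0)\Big).
\]
The maximum principle and a continuity argument give the bound on $R$, for $m$ large and $h_0$ small. The lower bound on $S$ follows from $L_+S\ge-C(1+S^2)$. To obtain \eqref{Rloc}, add to $\Psi$ the two functions
$2m\exp\{[\pm(x-x_0)-3\hat ch+\hat c(t-t_0)]/\ve\}$. They are supersolutions for $L_-$, and their sum dominates $|R-R^*|$ at the ends of $X$. \QED

\section{Solutions with concentrated energy}

In this section $\ve=0$. Label the forward characteristics by $\xi$, and put $x_\xi=\alpha^2$ and $\beta=S\alpha$. In the variables $(t,\xi)$ the equations read
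\begin{equation}\label{lag}
\begin{gathered}
x_t=c,\qquad v_t=cR,\qquad 2v_\xi=\alpha(R\alpha-\beta),\\
(\alpha,\beta)_t=\kappa(R\alpha-\beta)\,(1,-R),\qquad
\alpha^2R_t-2cR_\xi=\kappa(R^2\alpha^2-\beta^2).
\end{gathered}
\end{equation}
Conversely, a solution of \eqref{lag} with $x_\xi=\alpha^2$ yields a solution of \eqref{sys} wherever $\alpha>0$. Since $S^2dx=\beta^2d\xi$, an interval of labels on which $(\alpha,\beta)=(0,1)$ represents a point mass of energy equal to its length.

We construct a family of solutions, parametrized by the minimum $\mu(\xi)$ of $\alpha$ along each forward characteristic.

\step{1. Local construction.} Let $y$ label the backward characteristics, and write $q=t_y$. On the rectangle $|\xi|\le2\ell$, $|y|\le y_0$, consider the system
\begin{gather}
t_\xi=-\frac{\alpha^2}{2c},\qquad v_\xi=-\frac{\alpha\beta}2,\qquad R_\xi=\frac{\kappa}{2c}(\beta^2-R^2\alpha^2),\label{xi}\\
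(\alpha,\beta)_y=q\kappa(R\alpha-\beta)\,(1,-R).\label{y}
\end{gather}
At $\xi=0$ we prescribe $t=y$ and $R=-1$, and let $v$ solve $v_y=-c(v)$, $v(0)=0$. Given a smooth function $\mu$ with $0\le\mu\le\ell$, we require
\begin{equation}\label{bc}
(\alpha,\beta)=(\mu(\xi),1)\quad\hbox{at the point $y=\gamma(\xi)$ where $v(\xi,\cdot)$ vanishes.}
\end{equation}
Given $(t,v,R)(\xi,\cdot)$ close in $C^1$ to its value at $\xi=0$, the linear problem \eqref{y}--\eqref{bc} determines $(\alpha,\beta)(\xi,\cdot)\in C^1$ in a Lipschitz way. Thus \eqref{xi} is an ordinary differential equation in $C^1([-y_0,y_0])$. If $y_0$ and then $\ell$ are small, it has a solution on the whole rectangle, and
\begin{equation}\label{small}
|\alpha|,\ |\beta-1|,\ |R+1|,\ |q-1|\le\tfrac14,\qquad \kappa'(v)\ge k/2 .
\end{equation}
Higher $y$-derivatives satisfy linear estimates, and $\xi$-derivatives are obtained from the equations. Hence the solution is smooth and depends continuously on $\mu$ in $C^\infty$.

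A direct computation gives $(v_y-cRq)_\xi=-2\kappa R\alpha^2c^{-1}(v_y-cRq)$. Therefore $v_y=cRq<0$. With $Z=\alpha/\beta$ it follows that
\begin{equation}\label{qZ}
q_\xi=\frac{q\kappa\alpha}{c}(R\alpha+\beta),\qquad Z_y=-q\kappa\,(1-R^2Z^2).
\end{equation}
The equations $x_y=cq$, $x_\xi=\alpha^2/2$, $x(0,0)=0$ are compatible and define $x$. Passing to the variables $(t,\xi)$, we obtain a smooth solution of \eqref{lag}.

Let $\tau(\xi)$ be the time at which $v=0$ on the characteristic $\xi$. By \eqref{lag} and \eqref{small},
\begin{equation}\label{shape}
v=(\tau-t)\,g_1,\qquad \alpha=\mu+(t-\tau)^2g_2,\qquad \tau'=-\mu\, g_3,\qquad\tau(0)=0,
\end{equation}
where the $g_i$ are smooth and positive. In particular, $\alpha$ vanishes only where $\mu(\xi)=0$ and $t=\tau(\xi)$. Similarly, $-C\mu\le\gamma'\le0$.

\step{2. Extension to the whole line.} Fix a smooth function $\mu_0$ which vanishes exactly on $J=[-\ell,0]$, is monotone on each side of $J$, and equals $\ell$ for $|\xi|\ge5\ell/4$. For $0<a<\ell$ define
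\[
\M=\big\{\mu\in C^\infty([-2\ell,2\ell])\,;\ \ 0\le\mu\le\ell,\ \ \mu=\mu_0\ \hbox{outside}\ (0,a)\big\}.
\]
With the $C^\infty$ topology, this is a complete metric space.

For $|\xi|\ge5\ell/4$ we have $\alpha\ge\ell$. There the solution is smooth in $(t,x)$, with bounds independent of $a$ and $\mu$. At $t=0$, multiply $v$ and $w$ by a cutoff function of $\xi/\ell$ which equals $1$ for $|\xi|\le7\ell/4$, and extend them by zero. We apply classical local existence and finite speed of propagation to the two outer parts of these data. This extends the solution from $|\xi|\le3\ell/2$ to a smooth solution of \eqref{lag} on $[-T,T]\times\R$, where $T\in(0,\ell)$ is independent of $a$ and $\mu$. We choose the labels so that $\alpha=1$ and $v=R=\beta=0$ for large $|\xi|$.

We take $T$ so small that backward characteristics need a time longer than $2T$ to cross the zone $-3\ell/2\le\xi\le-5\ell/4$. We then fix $a$ so small that $\tau>-T/2$ on $[-\ell,a]$.

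From now on the initial time is $-T$. Each $\mu\in\M$ determines smooth, compactly supported initial data, which depend continuously on $\mu$. Uniformly on $\M$, $R$ is bounded and $S$ is bounded below. Moreover $E_0\le C\ell$. Indeed, $|v|\le C\ell^2$ at $t=0$, so that the derivative of the cutoff contributes only $O(\ell)$ to the energy. The solution just constructed will be denoted by a bar.

\step{3. Removing energy.} Consider the following conditions on $\mu\in\M$.
\begin{itemize}
\item[(A)] The rightmost component of $\{\mu=0\}$ is an interval $I=[\xi_0,\xi_1]$ of length $e>0$, and $\mu$ is nonincreasing in a left neighborhood of $\xi_0$.
\item[(B)] In addition, $\mu$ is nondecreasing in a right neighborhood of $\xi_1$.
\end{itemize}
Assume (A). On $I$ the functions $\tau$ and $\gamma$ have constant values $t_1$ and $y_1$. By \eqref{shape}, the solution is smooth in $(t,x)$ for $t\le t_1$, except at one point $P=(t_1,x_1)$, where it concentrates the energy $e$. At time $t_1$, $\bar R$ has a constant value $R^*\in[-\frac54,-\frac34]$ on $I$. We set
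\[
\omega=-c_0R^*>0 .
\]

For $\theta\in[0,e]$ we define a solution $v_\theta$, equal to $\bar v$ for $t<t_1$. For $t\ge t_1$, delete the labels between $\xi_0$ and $\xi_0+\theta$, and identify these two. On the region $\xi\le\xi_0$, $y\ge y_1$, solve \eqref{xi}--\eqref{y} with the data
\begin{equation}\label{newdata}
(t,v,R)(\xi_0,y)=(\bar t,\bar v,\bar R)(\xi_0+\theta,y),\qquad(\alpha,\beta)(\xi,y_1)=(\bar\alpha,\bar\beta)(\xi,y_1).
\end{equation}
This is done as in Step 1, and \eqref{small}, \eqref{qZ} remain valid. Everywhere else keep the old solution. The pieces match continuously, and by the choice of $T$ only labels $\xi>-3\ell/2$ are affected. We obtain a piecewise smooth, Lipschitz solution of \eqref{lag} on $[t_1,T]$, with energy $E_0-\theta$. Clearly $v_0=\bar v$. We write $u_\theta$ for the corresponding function $u$.

The next result shows that any positive loss at $P$ prevents all later singularities.

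\begin{Theorem}\label{rescue}
Let $\ell$ be small enough and assume (A). If $\theta>0$, or if $\{\mu=0\}=I$, then $(v_\theta,R_\theta,S_\theta)$ is a Lipschitz function of $(t,x)\in[t',T]\times\R$ for every $t'>t_1$.
\end{Theorem}

\pf We must show that $\alpha>0$ for $t>t_1$. By \eqref{shape}, it suffices to treat $\theta>0$ and the region $\xi<\xi_0$, $y\ge y_1$. We work in the variables $(\xi,y)$ and denote by a tilde the new solution minus the old one. The constants do not depend on $\ell$.

Fix $\xi_*<\xi_0$, and set $Y=y-y_1$ and $h=\gamma(\xi_*)-y_1$. Then $0<h\le C\ell^2$. On the rectangle $\xi_*\le\xi\le\xi_0$, $0\le Y\le2h$ we have $|\bar\kappa|\le Ch$ and $|\bar Z|\le C\ell$. On $I$, the function $\bar\alpha$ is comparable to $Y^2$ and $|\bar\kappa|\le CY$. Hence \eqref{newdata} gives, at $\xi=\xi_0$,
\[
C^{-1}\theta Y^2\le-\tilde v\le C\theta Y^2,\qquad|\tilde R|\le C\theta Y,\qquad|\tilde q|\le C\theta Y^3 .
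\]
Let $N_v,N_R,N_q,N_\alpha$ be the suprema of $|\tilde v|,|\tilde R|,|\tilde q|,|(\tilde\alpha,\tilde\beta)|$ on the rectangle. Put $N=N_v+h(N_R+N_q+N_\alpha)$. The equations for $R$, $q$ and $(\alpha,\beta)$ all contain the factor $\kappa$. Therefore
\[
N_\alpha\le ChN,\qquad N_v\le C(\theta h^2+N_\alpha),\qquad N_R\le C(\theta h+N),\qquad N_q\le C(\theta h^3+N).
\]
Thus $N\le C\theta h^2+ChN$. Since $h$ is small, we find
\[
N_v+N_q\le C\theta h^2,\qquad N_R\le C\theta h,\qquad N_\alpha\le C\theta h^3 .
\]
It follows that $-\tilde v(\xi_*,y)\ge C^{-1}\theta Y^2-C\theta h^3$. By \eqref{small} and \eqref{qZ}, at $\xi=\xi_*$,
\[
\tilde Z_y\ \ge\ -\tilde\kappa\,q(1-R^2Z^2)-Ch(N_q+N_\alpha+\ell^2N_R)\ \ge\ C^{-1}\theta Y^2-C\ell^2\theta h^2 .
\]
As $\tilde Z=0$ at $Y=0$, for small $\ell$ we obtain $Z>\bar Z\ge0$ when $h/2\le Y\le2h$.

By \eqref{qZ}, the minimum of $Z(\xi_*,\cdot)$ over all $y\ge y_1$ is attained at the zero of $v(\xi_*,\cdot)$. This zero lies at $Y=h+O(\theta h^2)$. Hence the minimum is positive. \QED

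\section{Loss of energy at a concentration point}

We now return to the viscous solutions, with the initial data determined by $\mu$. The lower bound below depends on $\mu$ only through $e$, which is essential in Section 6.

\begin{Theorem}\label{loss}
For each $e>0$ there is $\Lambda(e)>0$ such that, if $\mu\in\M$ satisfies (A) and (B) with $|I|=e$, then
\[
\liminf_{\ve\to0}D^\ve(t_1)\ge\Lambda(e).
\]
\end{Theorem}

\pf Set
\[
s=t_1-t,\qquad\sigma=\ve^{1/8},\qquad\delta=\ve^{2/7},\qquad K=k\omega/2 .
\]
We follow the inviscid solution until $s=\sigma$. We then show that, unless much energy has been lost already, $S$ has size $1/\delta$ during a time $\sqrt\delta$. Constants $C$ may depend on $\mu$, while constants $C_*$ depend only on $e$ and on the family $\M$. Throughout, $\ve$ is small depending on $\mu$.

\step{1. Bounds on the inviscid solution.} Write $z=\bar\alpha(t,\xi)$. For $s>0$ we claim that
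\begin{equation}\label{ref}
\begin{gathered}
C^{-1}s^2\le z\le C,\qquad|\bar S|\le C/z,\qquad z_t\le Cz,\\
|\bar\kappa|+|z_t|+|\bar R_\xi|\le C(s+z),\qquad|z_\xi|+|z_{\xi\xi}|+|\bar v_{\xi\xi}|\le Cz^{15/16}.
\end{gathered}
\end{equation}
Away from $I$ this is clear, because $z$ is bounded below. If $\xi\notin I$ is close to $I$, then by (A) and (B) we have $0\le\mu\le\mu(\xi)$ on the interval of length $e$ which extends from $\xi$ toward $I$. Hence $|\tau(\xi)-t_1|\le C\mu(\xi)$. Interpolation between $C^0$ and $C^{32}$ on the same interval gives $|\mu'(\xi)|+|\mu''(\xi)|\le C\mu(\xi)^{15/16}$. By \eqref{shape}, $z$ is comparable to $\mu+s^2$, and $z_t\le C(t-\tau)_+\le C\mu$. The other bounds follow from \eqref{shape} and \eqref{lag}.

\step{2. Comparison up to $s=\sigma$.} Let $s_0>0$ be small. For $s\le s_0$ define a viscous label $\xi(t,x)$ by $L_+\xi=0$, equal to the inviscid label at $s=s_0$. Its derivative $\rho=\xi_x$ is positive and satisfies $L_+\rho=2\kappa(S-R)\rho$. We regard the viscous solution as a function of $(t,\xi)$, and compare it with the inviscid solution at the same $(t,\xi)$. In these variables
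\[
L_+=\partial_t-\ve\rho^2\partial_\xi^2,\qquad L_-=L_+-2c\rho\,\partial_\xi .
\]
Let $\eta=N\ve s^{-13/2}$, with $N\ge1$. We claim that for $\sigma\le s\le s_0$,
\begin{equation}\label{boot}
\begin{aligned}
|v-\bar v|&<B_1=\eta s^{1/4},&|S-\bar S|&<B_2=\eta\,(s+z)z^{-2},\\
|\rho-z^{-2}|&<B_3=\eta s^{-1/4}(s+z)z^{-3},\qquad&|R-\bar R|&<B_4=\eta s^{-1/2}(2-\tanh\xi).
\end{aligned}
\end{equation}
Assume the non-strict inequalities at some time. Since $(s+z)/z\le C/s$ and $\eta\le N\sigma^{1/4}s^{5/4}$, both $zB_2$ and $z^2B_3$ tend to zero uniformly as $\ve\to0$. In particular $\frac12\le\rho z^2\le2$ and $|S|\le C/z$. In the rest of this step the constants are independent of $s_0$ and $N$, once $\ve$ is small. From $z\ge s^2/C$ and $\ve\le s^8$ we get
\[
\ve z^{-25/8}\le C\eta s^{1/4},\qquad\ve\rho^2z^{-1/8}\le Cs^{-1/4},\qquad \ve\rho\to0 .
\]
By \eqref{ref}, $|\bar S_{\xi\xi}|\le Cz^{-9/8}$, $|(z^{-2})_{\xi\xi}|\le Cz^{-17/8}$ and $|(B_i)_{\xi\xi}|\le Cz^{-1/8}B_i$.

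Put $\lambda=2\bar\kappa(\bar S-\bar R)$, so that $(z^{-2})_t=\lambda z^{-2}$. We have $\eta_t=13\eta/(2s)$, $\partial_t\log(s+z)\ge-1/s-C$ and $z_t\le Cz$. For small $s_0$ this yields
\begin{equation}\label{super}
L_+B_1\ge\frac{5B_1}s,\qquad(L_+-\lambda)B_i\ge\frac{5B_i}s\quad(i=2,3),\qquad L_-B_4\ge\frac{5B_4}s+\frac{B_4}{Cz^2}.
\end{equation}
The last term comes from $-2c\rho\,\partial_\xi$ on a compact set of labels, and from $\partial_t$ outside it, where $z=1$.

Next we estimate the differences. First,
\[
|L_+(v-\bar v)|=|cR-\bar c\bar R+\ve\rho^2\bar v_{\xi\xi}|\le C(B_1+B_4+\ve z^{-25/8})\le Cs^{-3/4}B_1 .
\]
Second,
\[
(L_+-\lambda)(S-\bar S)=(\kappa-\bar\kappa)(S^2-R^2)+\bar\kappa\big[(S-\bar S)^2+2\bar R(S-\bar S)-R^2+\bar R^2\big]+\ve\rho^2\bar S_{\xi\xi}.
\]
Since $B_2/s\ge\eta z^{-2}$ and $B_2\ge\eta/C$, its absolute value is at most
\[
C\big[B_1z^{-2}+(s+z)B_2^2+B_2+B_4+\ve z^{-41/8}\big]\le\big(Cs^{1/4}+o(1)\big)B_2/s .
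\]
Third,
\[
(L_+-\lambda)(\rho-z^{-2})=2\rho\big[\kappa(S-R)-\bar\kappa(\bar S-\bar R)\big]+\ve\rho^2(z^{-2})_{\xi\xi}.
\]
Its absolute value is at most
\[
Cz^{-2}\big[B_1/z+(s+z)(B_2+B_4)\big]+C\ve z^{-49/8}\le Cs^{-3/4}B_3 .
\]
Finally, by the last equation in \eqref{lag},
\[
L_-(R-\bar R)=\kappa(R^2-S^2)-\bar\kappa(\bar R^2-\bar S^2)+2(c\rho-\bar cz^{-2})\bar R_\xi+\ve\rho^2\bar R_{\xi\xi}.
\]
Since $(s+z)^2\le Cz$, its absolute value is at most
\[
C\big[B_1z^{-2}+(s+z)(B_2/z+B_3+B_4)+\ve z^{-4}\big]\le Cs^{1/4}z^{-2}B_4+CB_4 .
\]
Choose $s_0$ so that these four bounds are strictly smaller than the right sides of \eqref{super}. By Lemma \ref{basic}(iii), we can then choose $N$ so that \eqref{boot} holds at $s=s_0$. The differences tend to zero as $|\xi|\to\infty$, while the $B_i$ do not. A first point of equality in \eqref{boot} would thus contradict the maximum principle. This proves the claim.

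On $I$ one has $\bar v=\omega s+O(s^2)$ and $1/\bar S=Ks^2+O(s^3)$. At the time $t_0=t_1-\sigma$ we have $\eta=N\sigma^{3/2}$. At this time, therefore,
\begin{equation}\label{att0}
v=\omega\sigma+O(\sigma^{7/4}),\qquad\frac1S=K\sigma^2+O(\sigma^{5/2}),\qquad\frac{S^2}\rho=1+o(1)\qquad\hbox{for }\xi\in I .
\end{equation}
These labels occupy an $x$-interval of length $O(\sigma^4)$. Call $x_\ve$ the position of the midpoint of $I$ at time $t_0$.

\step{3. The coefficient $\kappa$ near the packet.} We return to the variables $(t,x)$, with $t_0\le t\le t_1$. By Lemma \ref{Rlem}, $|R|\le m$ and $S\ge-m$, where $m$ is independent of $\mu$.

At time $t_0$, the labels of the interval $|x-x_\ve|\le3\hat c\sigma$ form a bounded set on which $\int z^2d\xi\le C\sigma$. By \eqref{ref}, \eqref{boot} and the Cauchy--Schwarz inequality, $R=R^*+O(\sigma^{1/2})$ there. By \eqref{hold}, $|\kappa|\le C\sigma^{1/2}$ on the same interval up to time $t_1$. Hence \eqref{Rloc} gives $R=R^*+O(\sigma^{1/2})$ for $|x-x_\ve|\le\hat c\sigma$ and $t_0\le t\le t_1$.

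Let $X=x-x_\ve-c_0(t-t_0)$, let $\phi\ge0$ be a standard mollifier supported in $[-\sigma^3,\sigma^3]$, and set $V(t)=\int v\,\phi(X)\,dx$. On the support of $\phi(X)$ we have $|v-V|\le C\sigma^{3/2}$. As long as $|V|\le2\omega\sigma$, it follows that $|c-c_0|\le C\sigma^2$ there, and
\[
\dot V=\int\big[cR+(c_0-c)v_x\big]\phi\,dx-\ve\int v_x\phi'\,dx=-\omega+O\big(\sigma^{1/2}+\sigma^2\sigma^{-3/2}+\ve\sigma^{-9/2}\big).
\]
By \eqref{att0} and continuity, $V=\omega s+O(\sigma^{3/2})$ on $[t_0,t_1]$. Thus, for each fixed $A$ and all small $\ve$,
\begin{equation}\label{strip}
\kappa=2Ks+O(\sigma^{3/2}),\qquad|c-c_0|\le C_1\sigma^2\qquad\hbox{in the strip }|X|\le A\sigma^3 .
\end{equation}
Here $C_1$ does not depend on $A$. We take $A=C_1+3$.

\step{4. An energy coordinate.} We may assume $D^\ve(t_1)\le e/8$. Define
\[
M(t,x)=\int_{-\infty}^xS^2(t,x')\,dx'-\int_{-\infty}^{x_\ve}S^2(t_0,x')\,dx' .
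\]
By \eqref{bal}, $|L_+M|\le\Gamma(t)$, where $\Gamma=C+\dot D^\ve$. Set
\[
b(t)=\frac e4-\int_{t_0}^t\Gamma\ \ge\ \frac e9,\qquad\Omega=\big\{(t,x)\,;\ t_0\le t\le t_1,\ |M|<b(t)\big\}.
\]
We claim that $\Omega$ lies in the strip \eqref{strip}. Indeed, since $M_x\ge0$,
\[
\frac d{dt}\int M\,\phi\big(X-2\sigma^3-C_1\sigma^2(t-t_0)\big)\,dx\ \ge\ -\Gamma-C\ve\sigma^{-6}.
\]
By \eqref{att0}, this integral is initially at least $e/2-o(1)$. It therefore stays above $e/4$, and so $M>e/4$ for $X\ge A\sigma^3$. In the same way $M<-e/4$ for $X\le-A\sigma^3$.

\step{5. A lower bound on $S$.} Let $W=S+m+1+(t-t_0)$, so that $W\ge1$ and $|S|\le C_*W$. By \eqref{strip}, for a suitable $C_2$ we have in $\Omega$
\begin{equation}\label{W}
L_+W\ \ge\ \kappa W^2-C\sigma W+1\ >\ (2Ks-C_2\sigma^{3/2})\,W^2 .
\end{equation}
We compare $W$ with $F=1/H$, where $H=\zeta(s)+\delta(b^2-M^2)^{-2}$ and $\zeta>0$ is chosen below. As a function of $M$, it satisfies $-F_{MM}\le F^2H_{MM}\le C_*/\delta$. Moreover $M_x=S^2$, and $b\dot b-ML_+M\le0$ in $\Omega$. Hence $L_+F\le\zeta'(s)F^2+C_*\ve S^4/\delta$. At a point where $W=F$, this gives
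\begin{equation}\label{F}
L_+F\le\Big(\zeta'(s)+\frac{C_*\ve}{\delta\zeta^2}\Big)W^2 .
\end{equation}
With the constant $C_*$ of \eqref{F}, take
\[
\zeta(s)=Ks^2+\delta+\int_s^\sigma\Big(C_2\sigma^{3/2}+\frac{C_*\ve}{\delta(Kr^2+\delta)^2}\Big)dr .
\]
Then $L_+W>L_+F$ wherever $W=F$.

Observe that $\sigma^{5/2}=\ve^{5/16}=o(\delta)$. At time $t_0$ the points of $\Omega$ have labels in $I$, so \eqref{att0} gives $W>F$ there. On the lateral boundary of $\Omega$ we have $F=0<W$. We conclude that $W>F$ throughout $\Omega$.

Since $\ve=\delta^{7/2}$, we have $\zeta\le Ks^2+C_*\delta$ for small $\ve$. Evaluating at a point where $M=0$, we find
\[
\|S(t)\|_{L^\infty}\ge\frac1{C_*\delta}\qquad\hbox{for }0\le s\le\sqrt\delta .
\]
Finally, $\|S\|_{L^\infty}^4\le E_0\|S_x\|_{L^2}^2$. Hence $D^\ve(t_1)\ge\ve\delta^{-7/2}/C_*=1/C_*$. The theorem holds with $\Lambda(e)=\min\{e/8,\,1/C_*\}$. \QED

\section{Characterization of viscous limits}

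We show next that a viscous limit is determined by the energy it loses at $P$. Condition (B) is not needed here.

\begin{Theorem}\label{limits}
Let $\mu\in\M$ satisfy (A). Every sequence $\ve\to0$ has a subsequence along which, for some $\theta\in[0,e]$ and $t_2>t_1$, one has $D^\ve(t_2)\to\theta$ and
\[
v^\ve\to v_\theta\ \hbox{ uniformly},\qquad(R^\ve,S^\ve)\to(R_\theta,S_\theta)\ \hbox{ in }L^2,\qquad\hbox{on }[-T,t_2]\times\R .
\]
If $\theta>0$, or if $\{\mu=0\}=I$, one can take $t_2=T$.
\end{Theorem}

\pf By Lemma \ref{basic}, we may assume that $v^\ve\to v$ uniformly, with $v=\bar v$ for $t\le t_1$. Apply Lemma \ref{Rlem} starting shortly before $t_1$. It gives $|R^\ve|\le m$ and $S^\ve\ge-m$ until some time after $t_1$. Together with \eqref{hold}, it also gives $cR^\ve\le-\omega/2$ in a fixed neighborhood of $P$, for small $\ve$.

\step{1. Upper bounds on $S^\ve$.} We claim that, for some $h>0$, the functions $S^\ve$ are locally uniformly bounded on $\{t<t_1+h\}\setminus\{P\}$.

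We shall prove inequalities of the form $S^\ve\psi_+<1$. At a first interior point of equality, $1/S^\ve$ touches $\psi$ from above. By \eqref{sys}, at such a point
\begin{equation}\label{touch}
L_+\psi+\kappa\big(1-(R^\ve)^2\psi^2\big)+2\ve S^\ve\psi_x^2\ \ge\ 0 .
\end{equation}
We make three choices of $\psi$ for which \eqref{touch} is impossible.

(a) Let $Z_1(x)=1/\max\{\bar S(t_1,x),1\}$ and let $r>0$. Choose a smooth $\psi_0$, zero near $x_1$ and constant near infinity, with $0\le\psi_0\le\frac23Z_1$ everywhere and $\psi_0\ge\frac12Z_1$ for $|x-x_1|\ge r/2$. For $t\ge t_1-h$, take $\psi=\psi_0-C(t-t_1+h)$ with $C$ large. By \eqref{crude}, \eqref{touch} fails. Hence, for all sufficiently small $h$ and then all small $\ve$,
\begin{equation}\label{outer}
S^\ve\le3/Z_1(x)\qquad\hbox{for }|x-x_1|\ge r/2,\quad|t-t_1|\le h .
\end{equation}

(b) By (A) and \eqref{shape}, $\tau-t_1\le C\mu$ near $I$. Hence $\bar v\le A(t_1-t+1/\bar S)$ near $P$ for $t\le t_1$, with some constant $A$. For $0<h'<h$, consider the box $|x-x_1|\le r$, $t_1-h'\le t\le t_1+h$, and take
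\[
\psi=\nu\Big[v^\ve+\frac\omega4(t-t_1+h')-Ah'\Big].
\]
Then $L_+\psi\le-\nu\omega/4$, while $2\ve S^\ve\psi_x^2\le C\nu^2$ by \eqref{crude}. Fix $\nu\le1/(4A)$ so small that $C\nu^2<\nu\omega/8$. If $r$ and $h$ are small, the middle term of \eqref{touch} is less than $\nu\omega/8$, so \eqref{touch} fails.

On the bottom of the box, $\psi\le1/(4\bar S)+o(1)$. On its sides, $\psi\le Z_1/4+C\sqrt h+o(1)$ by \eqref{hold}. This is less than $Z_1/3$ if $h$ is small depending on $r$. In view of \eqref{outer}, we have $S^\ve\psi_+<1$ on the parabolic boundary, and hence in the box. Since $h'$ is arbitrary, $S^\ve$ is locally bounded on the part of the box where $t>t_1$ and $v+\omega(t-t_1)/4>0$.

(c) Let $\phi\ge0$ be smooth and compactly supported in the part of the box where $v<0$. On its support, $\kappa(v^\ve)$ is bounded above by a negative constant. Thus \eqref{touch} fails if $\psi$ is a small multiple of $\phi$.

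The regions in (b) and (c) cover the box for $t>t_1$. Since (a) holds for every $r$, the claim is proved.

\step{2. Strong convergence.} We work on $\{t<t_1+h\}\setminus\{P\}$, where $v$ is locally Lipschitz. Passing to a subsequence, let $R,S$ be the weak limits of $R^\ve,S^\ve$, and let $R^2+\Delta_R$, $S^2+\Delta_S$ be those of their squares. Let $\mathfrak m_R,\mathfrak m_S$ be the limits of the measures $2\ve(R^\ve_x)^2$, $2\ve(S^\ve_x)^2$.

For $i,j\in\{1,2\}$, consider the locally bounded vector fields $(R^\ve)^i(1,-c)$ and $(S^\ve)^j(1,c)$. Locally, each divergence is the sum of a sequence bounded in $L^1$ and a sequence tending to zero in $H^{-1}$. By Murat's lemma it is compact in $H^{-1}_{\rm loc}$. The div-curl lemma \cite{Ta} then shows that the weak limit of $(R^\ve)^i(S^\ve)^j$ is the product of the weak limits of the two factors. Therefore
\begin{align*}
S_t+(cS)_x&=-\kappa\big[(R-S)^2+\Delta_R+\Delta_S\big],\\
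(S^2+\Delta_S)_t+\big(c(S^2+\Delta_S)\big)_x&=2\kappa\big[R(S^2+\Delta_S)-S(R^2+\Delta_R)\big]-\mathfrak m_S .
\end{align*}
Since $c$ is locally Lipschitz, the chain rule along characteristics applies. It gives
\begin{equation}\label{defect}
(\partial_t+c\partial_x)\Delta_S=4\kappa S\Delta_S-\mathfrak m_S .
\end{equation}
As $c_t+cc_x=4\kappa cR$, the function $f=\sqrt{\Delta_S/c}$ satisfies $f_t+(cf)_x\le0$. It vanishes for $t<t_1$, and hence on the characteristics which avoid $P$. Thus $f(t,\cdot)$ is supported in $|x-x_1|\le\hat c(t-t_1)$, and the energy bound gives $\int f\,dx\le C\sqrt{t-t_1}$. But this integral is nonincreasing for $t>t_1$. We conclude that $\Delta_S=0$, and then $\mathfrak m_S=0$ by \eqref{defect}. By symmetry, $\Delta_R=0$ and $\mathfrak m_R=0$.

Fix $t_2\in(t_1,t_1+h)$. By the energy bound and Lemma \ref{basic}(ii), $R^\ve$ and $S^\ve$ converge strongly in $L^2([-T,t_2]\times\R)$. In particular the limit is a weak solution. The dissipation converges to a point mass $\theta\ge0$ at $P$, so $D^\ve(t_2)\to\theta$. Since $R$ is bounded, the sum of the equations \eqref{bal} shows that, as $t\downarrow t_1$,
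\begin{equation}\label{trace}
S^2(t,x)\,dx\ \rightharpoonup\ \bar S^2(t_1,x)\,dx+(e-\theta)\,\delta_{x_1},
\end{equation}
where $\delta_{x_1}$ is the Dirac mass. In particular $\theta\le e$.

\step{3. Identification of the limit.} For $t>t_1$ both characteristic flows of $v$ are locally bi-Lipschitz. Label the forward characteristics by their position at time $t_2$. Then \eqref{lag} holds. The equations for $(\alpha,\beta)$ are linear with bounded coefficients. Hence $x,v,\alpha,\beta$ extend to $t=t_1$, and $\alpha^2+\beta^2$ is bounded above and away from zero.

After a bi-Lipschitz change of labels, we may assume that $\alpha^2+\beta^2=\alpha_\theta^2+\beta_\theta^2$ at $t=t_1$, and that $x=x_\theta$ near $\xi=-\infty$. By \eqref{trace}, the nondecreasing maps $x(t_1,\cdot)$ and $x_\theta(t_1,\cdot)$ push $(\alpha^2+\beta^2)d\xi$ forward to the same measure. They therefore coincide. So do $v$ and $v_\theta$, and $\alpha$ and $\alpha_\theta$. The same holds for $\beta$: it equals $\bar S\alpha$ where $x\ne x_1$, and it is nonnegative where $\alpha=0$, because $S\ge-m$.

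Denote by a tilde the difference of the two solutions at the same $(t,\xi)$. Since $R_\theta$ is Lipschitz in $(t,\xi)$, the last equation in \eqref{lag} gives, along almost every backward characteristic of $v$,
\[
\Big|\frac{d\tilde R}{dt}\Big|\le\frac C{\alpha^2}\big(|\tilde R|+|\tilde v|+|\tilde\alpha|+|\tilde\beta|\big),\qquad\frac{d\xi}{dt}=-\frac{2c}{\alpha^2}.
\]
The second relation shows that $\int\alpha^{-2}dt\le C$.

The Jacobian $j$ of the backward flow satisfies $\frac d{dt}\log(j/\sqrt c)=-2\kappa R$, which is bounded. Hence at most one backward characteristic passes through $P$. On almost all the others, $\tilde R=0$ at $t=t_1$. It follows that
\[
\|\tilde R(t)\|_{L^\infty}\le C\sup_{t_1\le t'\le t}\|(\tilde v,\tilde\alpha,\tilde\beta)(t')\|_{L^\infty}.
\]
We insert this bound in the equations for $v_t,\alpha_t,\beta_t$. Gronwall's lemma shows that all the differences vanish. Then $x=x_\theta$ as well, and the two solutions coincide on $[t_1,t_2]$.

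\step{4. Continuation up to time $T$.} Along a further subsequence, $R^\ve$ and $S^\ve$ converge in $L^2(\R)$ at some time $t'\in(t_1,t_2)$. So does $v^\ve$, by Duhamel's formula for the first equation in \eqref{sys2}. If $\theta>0$ or $\{\mu=0\}=I$, then Theorem \ref{rescue} and Lemma \ref{basic}(iv) give convergence in $L^2(\R)$, uniformly on $[t',T]$. In particular the energy at time $T$ tends to $E_0-\theta$, that is, $D^\ve(T)\to\theta$. \QED

\section{Divergence of the viscous approximations}

Let $\pi_n$ be any sequence of probability measures on $(0,1]$ such that $\pi_n((0,\ve_0))\to1$ for every $\ve_0>0$. Dirac masses correspond to a prescribed sequence of viscosities.

\begin{Theorem}\label{main}
Assume \eqref{H}. For all $\mu$ in a residual subset of $\M$, the smooth, compactly supported data determined by $\mu$ have the following properties on $[-T,T]\times\R$.

(i) The conservative solution $u_0$ is smooth except at the origin, where it concentrates the energy $\ell$.

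(ii) There is $\theta^*\in(0,\ell]$ such that the viscous limits are exactly the functions $u_\theta$, $0\le\theta\le\theta^*$. These are distinct weak solutions of \eqref{vwe}, of class $C^{1,1}_{\rm loc}$ outside the origin. The energy of $u_\theta$ is $E_0$ for $t<0$, and $E_0-\theta$ for $t>0$.

(iii) If $\ve$ is distributed according to $\pi_n$, the laws of $u^\ve$ in the space of bounded continuous functions do not converge as $n\to\infty$.

The time $T$ and the norm of the data in $H^1\times L^2$ can be taken arbitrarily small.
\end{Theorem}

\pf The last assertion follows from the construction in Section 3, by taking $\ell$ small. Set $\Lambda=\Lambda(\ell)$.

\step{1. A dense set with large loss.} Every $\mu\in\M$ vanishes to infinite order at $\xi=0$. Let $0\le\phi\le1$ be smooth, equal to $0$ near the origin and to $1$ on $[1,\infty)$. For $\xi\ge0$ replace $\mu$ by
\[
\mu_1(\xi)=(1-h)\,\phi(\xi/h)\,\mu(\xi)+h\mu_0(\xi).
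\]
For small $h$ we have $\mu_1\in\M$, and $\mu_1\to\mu$ in $C^\infty$ as $h\to0$. Moreover $\mu_1$ vanishes exactly on $J$ and satisfies (A) and (B). By Theorem \ref{loss}, for these data
\begin{equation}\label{large}
\liminf_{\ve\to0}D^\ve(T)\ge\Lambda .
\end{equation}

\step{2. A dense set with small loss.} Let $0\le\chi\le1$ be smooth, equal to $1$ outside $(1,4)$, zero exactly on $[2,3]$, and equal to $\exp(-1/{\rm dist}(\cdot,[2,3]))$ near this interval. For fixed $\mu_1$, set $\mu_2(\xi)=\chi(\xi/e)\mu_1(\xi)$. Then $\mu_2\to\mu_1$ in $\M$ as $e\to0$. The function $\mu_2$ satisfies (A) and (B) with $I=[2e,3e]$.

For the data determined by $\mu_2$, consider any subsequence given by Theorem \ref{limits}. By Theorem \ref{loss}, its parameter satisfies $\theta\ge\Lambda(e)>0$. Hence we can take $t_2=T$, and so
\begin{equation}\label{tiny}
\limsup_{\ve\to0}D^\ve(T)\le e .
\end{equation}

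\step{3. The category argument.} For $j\ge1$ define
\begin{align*}
\mathcal G_j&=\big\{\mu\in\M\,;\ \pi_n\{\ve\,;\,D^\ve(T)>\Lambda/2\}>1-1/j\ \hbox{ for some }n\ge j\big\},\\
\mathcal H_j&=\big\{\mu\in\M\,;\ \pi_n\{\ve\,;\,D^\ve(T)<1/j\}>1-1/j\ \hbox{ for some }n\ge j\big\},\\
\mathcal K_j&=\big\{\mu\in\M\,;\ \mu>0\ \hbox{ on }[a/j,a]\big\}.
\end{align*}
For fixed $\ve$, the number $D^\ve(T)$ depends continuously on $\mu$. By Fatou's lemma, $\mathcal G_j$ and $\mathcal H_j$ are open. They are dense by \eqref{large} and \eqref{tiny}. The sets $\mathcal K_j$ are open, and dense by Step 1. By Baire's theorem, the intersection of all these sets is a dense $G_\delta$. Let $\mu$ belong to it. Then $\{\mu=0\}=J$, which gives (i) and condition (A). Moreover
\[
\liminf_{\ve\to0}D^\ve(T)=0,\qquad\theta^*:=\limsup_{\ve\to0}D^\ve(T)\ge\Lambda/2 .
\]

\step{4. The set of limits.} The function $\ve\mapsto D^\ve(T)$ is continuous, so its limit points as $\ve\to0$ fill the interval $[0,\theta^*]$. Theorem \ref{limits}, with $I=J$ and $t_2=T$, now shows that the viscous limits are exactly the $u_\theta$ with $\theta\in[0,\theta^*]$. Their regularity follows from Section 3. They are distinct because their energies differ. This proves (ii).

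The same theorem shows that $\|u^\ve-u_0\|_{L^\infty}$ is small when $\ve$ and $D^\ve(T)$ are small. It also shows that this norm exceeds some $r_0>0$ when $\ve$ is small and $D^\ve(T)>\Lambda/2$. Hence the sequence
\[
\int\min\big\{\|u^\ve-u_0\|_{L^\infty},\,r_0\big\}\,d\pi_n(\ve)
\]
has both $0$ and $r_0$ as limit points. This proves (iii). \QED

\begin{Corollary}\label{dense}
Assume \eqref{H} and fix any time interval of positive length. The smooth, compactly supported data which have more than one viscous limit on it are dense in $H^1(\R)\times L^2(\R)$.
\end{Corollary}

\pf Take data as in Theorem \ref{main}, with small norm and small $T$, and add a distant translate of them to arbitrary data in $C_c^\infty$. We choose coordinates so that the former are those of Section 3, while the latter are supported in $x<-2X$, with $X$ large.

Let $(\tilde v,\tilde R,\tilde S)$ be the difference between the viscous solution for the sum and that for the data of Theorem \ref{main}. Set
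\[
g=\min\big\{1,\ \exp[(x+X-\hat c(t+T))/\ve]\big\},\qquad N(t)=\int g\,(\tilde v^2+\tilde R^2+\tilde S^2)\,dx .
\]
In the sense of distributions, $g_t+(\sup c)\,g_x+\ve g_{xx}\le0$. Since $g$ is nondecreasing in $x$, we also have $g\tilde v^2\le2\int g|\tilde v\tilde v_x|\,dx\le CN$. The energy estimate for the difference, together with \eqref{crude}, therefore gives $\dot N\le C\ve^{-2/3}N$. As $N(-T)\le C\exp(-X/\ve)$, it follows that $\tilde v\to0$ uniformly for $x\ge-X+2\hat cT$. For large $X$ this region contains the supports of all the $u_\theta$. The claim follows from Theorem \ref{main}(ii) and Lemma \ref{basic}(ii). \QED

\noindent{\bf Remark.} The proof uses the critical point of $c$ and the maximum principle for \eqref{visc}. It does not cover monotone wave speeds, or other regularizations such as the addition of $\ve u_{txx}$ to \eqref{vwe}. We also do not determine whether $\theta^*=\ell$, that is, whether the solution which loses all of the concentrated energy is a viscous limit.

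\end{document}
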